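\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ord}{\mathfrak{O}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}

\title{Double Kodaira fibrations that are not standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct double \'etale Kodaira fibrations that are not standard in the
sense of Catanese and Rollenske. Their existence was an open problem. We also
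construct double Kodaira fibrations that are not double \'etale and do not
become so on any finite unramified cover. We prove that the two base curves of
an arbitrary double Kodaira fibration are commensurable, and we determine exactly
which commensurability classes carry each of the two kinds of example.
\end{abstract}

\section{Introduction}

A \emph{Kodaira fibration} is a holomorphic submersion with connected fibers,
from a compact complex surface onto a curve, that is not a holomorphic fiber
bundle. Its base has genus at least 2. A \emph{double Kodaira fibration} is a
surjective holomorphic map
\[
\psi=(f_1,f_2)\colon S\to B_1\times B_2
\]
such that $f_1$ and $f_2$ are Kodaira fibrations. Following Catanese and
Rollenske \cite{CR}, we call $\psi$ \emph{double \'etale} if its branch curve
$D\subset B_1\times B_2$ is smooth and \'etale over both factors. It is
\emph{standard} if, in addition, there are \'etale Galois covers $B\to B_1$ and
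$B\to B_2$ such that the preimage of $D$ in $B\times B$ is a disjoint union of
graphs of automorphisms of $B$. If $S'\to S$ is a connected finite \'etale cover,
then the Stein factorizations of the maps $S'\to B_i$ form a double Kodaira
fibration, which we call an \emph{unramified cover} of $\psi$. This paper answers
the following two questions.

\begin{problem}
Is every double \'etale Kodaira fibration standard? Does every double Kodaira
fibration have an unramified cover that is double \'etale?
\end{problem}

Double Kodaira fibrations go back to Kodaira \cite{Kodaira}, Atiyah \cite{Atiyah}
and Hirzebruch \cite{Hirzebruch}. Further examples were built in
\cite{BD,CR,LLR,CP}, and \cite{Catanese} surveys the subject. Each of these
constructions starts from a smooth curve in a product that is \'etale over both
factors, so the resulting map to the product is double \'etale. The standard
fibrations are those whose moduli spaces are described in \cite{CR}. Causin and
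Polizzi \cite[Section 3]{CP} point out that no double \'etale example outside
that class was known.

Both questions have a negative answer, and the base curves decide when
counterexamples exist. Two curves are \emph{commensurable} if they have a common
finite \'etale cover. A curve is \emph{arithmetic} if it is uniformized by an
arithmetic Fuchsian group.

\begin{thm}\label{thm:main}
The two bases of any double Kodaira fibration are commensurable. Fix a curve $B$
of genus at least 2, and consider the double Kodaira fibrations whose bases are
commensurable with $B$.
\begin{enumerate}
\item[(a)] If $B$ is arithmetic, then one of them is double \'etale and has no
standard unramified cover. Otherwise, all those that are double \'etale are
standard.
\item[(b)] If some finite \'etale cover of $B$ has a non-trivial automorphism
with a fixed point, then one of them has no double \'etale unramified cover.
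Otherwise, all of them are double \'etale.
\end{enumerate}
\end{thm}

The hyperelliptic involution gives the following special case of (b).

\begin{cor}
For every curve $B$ of genus 2 there is a double Kodaira fibration, with bases
commensurable with $B$, that has no double \'etale unramified cover.
\end{cor}

Theorem~\ref{thm:main} comes from a description of the possible branch curves.
Write $B_i=\HH/\Gamma_i$, where $\HH$ is the upper half-plane and
$\Gamma_i\subset\PSL_2(\RR)$, and lift $\psi$ to a map of universal covers
\[
\widetilde\psi\colon\widetilde S\to\HH\times\HH .
\]
This map does not change when $\psi$ is replaced by an unramified cover. Although
$D$ can be singular, the ramification curve in $S$ never is.

\begin{thm}\label{thm:structure}
Every double Kodaira fibration $\psi$ is a finite map. Its reduced ramification
curve $R\subset S$ is non-empty, smooth, and \'etale over both $B_1$ and $B_2$.
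The branch locus of $\widetilde\psi$ is a union of graphs of elements
$g\in\PSL_2(\RR)$, and for each of them $g\Gamma_1g^{-1}$ is commensurable with
$\Gamma_2$.
\end{thm}

Let $\Sigma(\psi)$ denote the set of these elements $g$. We may choose the
uniformizations so that $1\in\Sigma(\psi)$. Then $\Gamma_1$, $\Gamma_2$ and
$\Sigma(\psi)$ all lie in the \emph{commensurator} $\Comm(\Gamma_1)$, the group
of those $g\in\PSL_2(\RR)$ for which $g\Gamma_1g^{-1}$ is commensurable with
$\Gamma_1$. Our main construction goes in the opposite direction.

\begin{thm}\label{thm:construction}
Let $\HH/\Gamma$ be a compact curve, with $\Gamma$ torsion-free, and let
$g_1,\dots,g_n$ be distinct elements of $\Comm(\Gamma)$, where $n\geq2$. Suppose
that each quotient $g_ig_j^{-1}$ with $i\neq j$ is hyperbolic or has finite
order. Then there is a double Kodaira fibration $\psi$, whose bases are
uniformized by subgroups of finite index in $\Gamma$, such that
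\[
\{g_1,\dots,g_n\}\subset\Sigma(\psi).
\]
If all of these quotients are hyperbolic, then $\psi$ can be taken to be double
\'etale.
\end{thm}

We recall two facts about commensurators. The group $\Gamma$ is arithmetic if,
after conjugation, it is commensurable with the image of the norm one group
$\Ord^1$ of an order $\Ord$ in a quaternion algebra $A$. Here $A$ is defined over
a totally real number field $F$, and it is $M_2(\RR)$ at one real place and
definite at the others. We write $\tr$ and $\det$ for the reduced trace and norm.
In this case $\Comm(\Gamma)$ is the image of the group of elements of $A$ with
positive determinant \cite[Chapter 8]{MR}. If $\Gamma$ is not arithmetic, then
$\Gamma$ has finite index in $\Comm(\Gamma)$, by a theorem of Margulis
\cite[Chapter IX]{Margulis}.

In particular, the hypothesis on the quotients in Theorem~\ref{thm:construction}
is automatic when $\Gamma$ is not arithmetic. For such curves, every finite
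configuration of graphs allowed by Theorem~\ref{thm:structure} occurs in some
branch locus. For arithmetic curves the hypothesis excludes rotations of infinite
order, and we do not know whether those can occur as quotients of elements of
$\Sigma(\psi)$. Theorem~\ref{thm:main} does not depend on this point.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any component of $R$ is a common \'etale cover of $B_1$ and $B_2$, which proves
the first statement. Write $B=\HH/\Gamma$ and $\Lambda=\Comm(\Gamma)$. If the
bases of $\psi$ are commensurable with $B$, we can arrange that $\Gamma_1$ and
$\Gamma_2$ are commensurable with $\Gamma$ and that $\Sigma(\psi)\subset\Lambda$.
The preimage of $D$ in $\HH\times\HH$ is then the union of the graphs of the
elements of $\Gamma_2\Sigma(\psi)\Gamma_1\subset\Lambda$.

(a) Suppose that $B$ is not arithmetic. Then $\Gamma_1\cap\Gamma_2$ contains a
normal subgroup $N$ of finite index in $\Lambda$. The preimage of $D$ in
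$\HH/N\times\HH/N$ is a union of graphs of elements of $\Lambda/N$, and these
graphs are disjoint if $D$ is smooth. So a double \'etale $\psi$ is standard.

Suppose that $B$ is arithmetic. Choose a hyperbolic element $\gamma\in\Ord^1$ and
put $u=2\gamma-\tr\gamma$. Then $\delta=u^2$ lies in $F$ and is positive at the
split place. For a large integer $a$, the element $g=a+u$ of $\Lambda$ is
hyperbolic, and
\[
\frac{(\tr g)^2}{\det g}=4+\frac{4\delta}{a^2-\delta}.
\]
The last term is non-zero and all its conjugates are small, so this number is not
an algebraic integer. It follows that no positive power of $g$ lies in $\Gamma$.
Indeed, otherwise the ratio $\rho$ of the eigenvalues of $g$ would be an
algebraic unit, and the number above is $2+\rho+\rho^{-1}$.

Theorem~\ref{thm:construction} gives a double \'etale $\psi$ with
$1,g\in\Sigma(\psi)$. For a standard fibration, the quotient of any two elements
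of $\Sigma$ normalizes a subgroup of finite index in $\Gamma_2$, and so has a
positive power in $\Gamma_2$. Since $\Sigma$ is unchanged by unramified covers,
no unramified cover of $\psi$ is standard.

(b) An element $h\in\Lambda$ of finite order has a fixed point in $\HH$, and it
normalizes the finite index subgroup $\bigcap_k h^k\Gamma h^{-k}$ of $\Gamma$. So
the condition in (b) says that $\Lambda$ contains an element $h\neq1$ of finite
order. If it holds, Theorem~\ref{thm:construction} gives a fibration $\psi$ with
$1,h\in\Sigma(\psi)$. The graphs of $1$ and $h$ cross. Hence the branch curve of
every unramified cover of $\psi$ is singular.

Suppose instead that $\Lambda$ is torsion-free. Then $B$ is not arithmetic,
because an element of $A$ with trace zero and positive determinant has order 2 in
$\PSL_2(\RR)$, and such elements exist since $A$ is dense in $M_2(\RR)$. Thus
$\Lambda$ is discrete and acts freely on $\HH$. The graphs of its elements are
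pairwise disjoint, so $D$ is smooth and \'etale over both factors.
\end{proof}

The cyclic covers that we use are those of Kodaira, Atiyah and Hirzebruch. We
produce them by passing to a curve of roots of a line bundle, as Bryan and Donagi
do in \cite[Section 2]{BD}. The additional step is to take one branched cover
whose only purpose is to separate graphs that cross, and then to branch a second
time along the separated curves. The use of Margulis's theorem to study \'etale
correspondences follows Mochizuki \cite{Mochizuki}. The proof of
Theorem~\ref{thm:structure} uses the uniqueness of hyperbolic metrics with
prescribed cone angles (see Heins \cite{Heins}), and we include the short
argument for it.

\section{The main construction}\label{sec:construction}

We will build the surface of Theorem~\ref{thm:construction} as a tower of two
cyclic covers of degree $n$ over a product of curves. The first cover is branched
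along an auxiliary curve that misses the graphs of the $g_i$. We lift these
graphs to disjoint curves in it, and the second cover is branched along the
lifts. We begin with two lemmas. The first supplies the cyclic covers.

\begin{lem}\label{lem:cyclic}
Let $Y\to B$ be a smooth projective family of connected curves with a section,
where $B$ has positive genus. Let $E\subset Y$ be a non-empty smooth curve whose
degree on the fibers is divisible by $n$. After a connected finite \'etale base
change, there is a cyclic cover $Z\to Y$ of degree $n$ that is totally branched
along $E$ and unramified elsewhere.
\end{lem}

\begin{proof}
The pairs $(b,L)$ with $L\in\Pic(Y_b)$ and $L^{\otimes n}\cong\OO(E)|_{Y_b}$ form
a finite \'etale cover of $B$. Replace $B$ by a component of this cover. Since
the family has a section, it has a Poincar\'e bundle, and we obtain a line bundle
$\mathcal L$ on $Y$ such that $\OO(E)\otimes\mathcal L^{-n}$ is trivial on every
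fiber. This bundle is therefore pulled back from a line bundle $M$ on $B$. After
a further \'etale base change of degree $n$, the bundle $M$ has an $n$th root.
Then so does $\OO(E)$, and such a root defines $Z$.
\end{proof}

We note two properties of such a cover. Let $f$ be any submersion from $Y$ onto a
curve, with connected fibers, such that $f|_E$ is \'etale. Near $E$ we can use
coordinates $(f,v)$ on $Y$ with $E=\{v=0\}$, and coordinates $(f,v^{1/n})$ on
$Z$. So the composite of $Z\to Y$ with $f$ is again a submersion, and its fibers
are connected because they are totally branched covers of those of $f$. Also,
$\pi_1(Z)\to\pi_1(Y)$ is surjective, since a map with a one-point fiber cannot
factor through a non-trivial connected \'etale cover.

The second lemma controls where two graphs meet on a deep enough cover. It is a
separability statement, akin to the conjugacy separability of Fuchsian groups
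\cite{FR}, and we prove it directly.

\begin{lem}\label{lem:fixed}
Let $h\neq1$ be an element of $\Comm(\Gamma)$, and let $\Pi\subset\Gamma$ be a
subgroup of finite index.
\begin{enumerate}
\item[(i)] If $h$ is hyperbolic, then $\Pi$ has a subgroup $\Pi'$ of finite index
such that no element of $\Pi'h$ has a fixed point in $\HH$.
\item[(ii)] If $h$ has finite order and fixes $w_0\in\HH$, then $\Pi$ has a
subgroup $\Pi'$ of finite index such that every point of $\HH$ fixed by an
element of $\Pi'h$ lies in $\Pi w_0$.
\end{enumerate}
\end{lem}

\begin{proof}
In both parts we are free to shrink $\Pi$, and the conclusion persists if we
shrink $\Pi'$.

(i) Let $T\subset[-2,2]$ be the set of traces of the lifts to $\SL_2(\RR)$ of
those elements of $\Pi h$ that have a fixed point. We first arrange that $T$ is
finite. If $\Gamma$ is not arithmetic, these elements lie in the cocompact
Fuchsian group $\Comm(\Gamma)$, so they have bounded finite order. If $\Gamma$ is
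arithmetic, we may assume that $\Pi$ lies in the image of $\Ord^1$ and that $h$
is represented by an element of $\Ord$. Let $\gamma\in\Ord^1$ be such that
$\gamma h$ has a fixed point. Then the inequality
\[
(\tr\gamma h)^2\leq4\det h
\]
holds at the split place, and it holds at the other real places because $A$ is
definite there. Only finitely many integers of $F$ satisfy these bounds, so again
$T$ is finite.

Let $\hat h\in\SL_2(\RR)$ be a lift of $h$, and let $\hat\Pi$ be the preimage of
$\Pi$. The entries of $\hat h$ and of the elements of $\hat\Pi$ generate a
finitely generated subring of $\RR$. Since $|\tr\hat h|>2$, the element
$\prod_{t\in T}(\tr\hat h-t)$ of this ring is non-zero. It therefore lies outside
some maximal ideal $\mathfrak m$, and the residue field of $\mathfrak m$ is
finite. If $\hat\gamma\in\hat\Pi$ is congruent to 1 modulo $\mathfrak m$, then
$\tr\hat\gamma\hat h\equiv\tr\hat h$, and so $\tr\hat\gamma\hat h\notin T$. We
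take $\Pi'$ to be the image of this congruence subgroup.

(ii) It is enough to treat elements of prime order. Indeed, let $h^k$ have prime
order, take a subgroup $\Pi'$ that works for $h^k$, and shrink it so that it is
normalized by $h$. A point fixed by $\gamma h\in\Pi'h$ is also fixed by
$(\gamma h)^k\in\Pi'h^k$.

So let $h$ have prime order $p$. We may assume that $h$ normalizes $\Pi$, so that
it acts on $X=\HH/\Pi$ and fixes the image $x$ of $w_0$. We may also assume that
the number of fixed points of $h$ on $X$ is different from 2. If it is 2, then
$X/\langle h\rangle$ has positive genus by the Riemann--Hurwitz formula. We then
replace $X$ by the pullback of a connected \'etale double cover of
$X/\langle h\rangle$. This pullback is connected, and $h$ has 4 fixed points on
it.

Now consider the curve
\[
X'=\{(y,L)\in X\times\Pic^0(X):\ L^{\otimes p}\cong\OO(y-x)\}.
\]
It is the connected \'etale Galois cover of $X$ given by the kernel $\Pi'$ of
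$\Pi\to H_1(X,\ZZ/p)$. Identify $X'$ with $\HH/\Pi'$ so that $w_0$ maps to
$(x,\OO)$. Every element of $\Pi'h$ induces the unique lift of $h$ to $X'$ that
fixes this point, namely $(y,L)\mapsto(hy,h_*L)$. We must show that all fixed
points of this automorphism lie over $x$.

Suppose that $(y,L)$ is fixed and $y\neq x$. Then $h$ has a third fixed point
$z\in X$. Since $h_*L\cong L$, we can lift $h$ to an automorphism of $L$, and
after scaling, the $p$th power of the lift is the identity. The induced lift to
$L^{\otimes p}\cong\OO(y-x)$ acts trivially on the fibers over both $y$ and $z$.
On the other hand, the natural lift of $h$ to $\OO(y-x)$ acts trivially on the
fiber over $z$, and non-trivially on the fiber over $y$, which is $T_yX$. This is
impossible, because any two lifts of $h$ to a line bundle on $X$ differ by a
constant.
\end{proof}

We now prove Theorem~\ref{thm:construction}. We first choose an element
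$g_0\in\Gamma$ such that $g_0g_i^{-1}$ is hyperbolic for $i=1,\dots,n$. The pairs
$(\gamma^+,\gamma^-)$ of attracting and repelling fixed points of hyperbolic
elements $\gamma\in\Gamma$ are dense in $\partial\HH\times\partial\HH$. So we can
pick $\gamma$ with $g_i^{-1}\gamma^+\neq\gamma^-$ for all $i$. In an eigenbasis
of $\gamma$ whose first vector is expanded, this says that the upper left entry
of each $g_i^{-1}$ is non-zero. Hence $|\tr\gamma^mg_i^{-1}|\to\infty$, and we
take $g_0=\gamma^m$ with $m$ large.

By Lemma~\ref{lem:fixed}(i), there is a subgroup $\Pi_0\subset\Gamma$ of finite
index such that no element of any of the cosets $\Pi_0g_0g_i^{-1}$, for
$1\leq i\leq n$, has a fixed point. Let $\Pi\subset\Pi_0$ be a subgroup of index
$n$. Let $\Delta\subset\Gamma$ be a subgroup of finite index with
$g_i\Delta g_i^{-1}\subset\Pi$ for $0\leq i\leq n$, and put
\[
B=\HH/\Delta,\qquad C=\HH/\Pi .
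\]
Each $g_i$ induces an \'etale map $B\to C$. For $i\geq1$, let
$G_i\subset B\times C$ be its graph. Let $G_0\subset B\times C$ be the full
preimage of the graph of the map $B\to\HH/\Pi_0$ induced by $g_0$. Then $G_0$ is
smooth, is \'etale over both factors, and has degree $n$ over $B$. It is disjoint
from the other $G_i$, since an equation $\gamma g_0z=g_iz$ with $\gamma\in\Pi_0$
would make $g_iz$ a fixed point of $\gamma g_0g_i^{-1}$.

After shrinking $\Delta$, Lemma~\ref{lem:cyclic} gives a cyclic cover
\[
Y\to B\times C
\]
of degree $n$, totally branched along $G_0$. Over each $G_i\cong B$ with
$i\geq1$ this cover is \'etale, and by shrinking $\Delta$ again we make it
trivial there. Thus each of these $G_i$ has $n$ disjoint lifts to sections of
$Y\to B$. We regard the lifts as $\Delta$--invariant maps $\HH\to Y$.

If $i\neq j$ and $g_ig_j^{-1}$ has finite order, then there is exactly one point
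$z_{ij}\in\HH$ with $g_iz_{ij}=g_jz_{ij}$. We choose a lift $s_i$ of each $G_i$
so that
\begin{equation}\label{eq:sheets}
s_i(z_{ij})\neq s_j(z_{ij})\quad\text{for all such pairs }i,j.
\end{equation}
This can be done one index at a time, because each of the at most $n-1$ earlier
choices excludes at most one of the $n$ lifts of $G_i$.

The sections $s_i$ may still meet at other points of $B$. We remove those
intersections by an \'etale cover. For each pair $i\neq j$, apply
Lemma~\ref{lem:fixed} to the element $h=g_ig_j^{-1}$ and the subgroup
$g_j\Delta g_j^{-1}$ of $\Pi$. Let $\Pi'\subset\Pi$ be the intersection of the
resulting subgroups. Suppose that $g_iz\in\Pi'g_jz$ for some $z\in\HH$. Then
$g_jz$ is fixed by an element of $\Pi'h$, so $h$ is not hyperbolic. Its fixed
point is $g_jz_{ij}$, and the lemma gives $g_jz\in g_j\Delta z_{ij}$. We have
shown that
\begin{equation}\label{eq:localize}
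g_iz\in\Pi'g_jz\quad\Longrightarrow\quad
g_ig_j^{-1}\text{ has finite order and }z\in\Delta z_{ij}.
\end{equation}

Choose $\Delta'\subset\Delta$ of finite index with
$g_i\Delta'g_i^{-1}\subset\Pi'$ for all $i$. Put $B'=\HH/\Delta'$ and
$C'=\HH/\Pi'$, and let $Y'\to B'\times C'$ be the pullback of $Y$. The formula
\[
s_i'(z)=\bigl(s_i(z),\ \Delta'z,\ \Pi'g_iz\bigr)
\]
defines sections $s_1',\dots,s_n'$ of $Y'\to B'$. They are pairwise disjoint.
Indeed, if $s_i'(z)=s_j'(z)$ with $i\neq j$, then $z\in\Delta z_{ij}$ by
\eqref{eq:localize}. As $s_i$ and $s_j$ are $\Delta$--invariant, this gives
$s_i(z_{ij})=s_j(z_{ij})$, contrary to \eqref{eq:sheets}.

The union $E$ of these sections is therefore a smooth curve. It is \'etale over
both $B'$ and $C'$, and it has degree $n$ over $B'$. After shrinking $\Delta'$,
Lemma~\ref{lem:cyclic} gives a cyclic cover $S\to Y'$ totally branched along $E$.
We define $\psi$ to be the composite
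\[
S\to Y'\to B'\times C'.
\]

By the remarks after Lemma~\ref{lem:cyclic}, applied to each of the two covers,
both components of $\psi$ are submersions with connected fibers. The fibers over
$B'$ are covers of $C'$ whose branch points sweep out all of $C'$. By de
Franchis's theorem, a fixed curve has only finitely many non-constant maps to
$C'$, so these fibers are not all isomorphic. The same argument applies to the
fibers over $C'$. Thus $\psi$ is a double Kodaira fibration.

The same remarks show that $\psi$ is surjective on fundamental groups. So the
pullback of $S$ to $\HH\times\HH$ is connected, and $\widetilde S$ is an
unramified cover of it. Hence the branch locus of $\widetilde\psi$ is the full
preimage of the branch curve of $\psi$. That curve consists of the preimage of
$G_0$ and the graphs of the maps $B'\to C'$ induced by $g_1,\dots,g_n$. In
particular, every $g_i$ belongs to $\Sigma(\psi)$. Finally, if all the quotients
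$g_ig_j^{-1}$ are hyperbolic, then these graphs are disjoint by
\eqref{eq:localize}, and $\psi$ is double \'etale. This proves
Theorem~\ref{thm:construction}.

\subsection{An explicit non-standard fibration}

When no graphs cross, a single cyclic cover is enough, and an example can be
written down by hand. Let $A$ be the quaternion algebra over $\QQ$ with $i^2=3$,
$j^2=-1$ and $ij=-ji$, and let $\Ord$ be the $\ZZ$--span of $1,i,j,ij$. This is a
division algebra that splits over $\RR$. The group
\[
\Gamma=\{\gamma\in\Ord^1:\ \gamma\equiv1\bmod 8\Ord\}
\]
acts freely on $\HH$ with compact quotient $C$. Let $g=4+i$. Every element of
$\Gamma g$ has determinant 13 and trace congruent to 8 modulo 16. Since
$8^2>4\cdot13$, all of them are hyperbolic. So the two \'etale maps from
$B=\HH/(\Gamma\cap g^{-1}\Gamma g)$ to $C$ induced by $1$ and $g$ have disjoint
graphs. After replacing $B$ by an \'etale cover, Lemma~\ref{lem:cyclic} gives a
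double cover of $B\times C$ branched along these two graphs. It is a double
\'etale Kodaira fibration. It is not standard, because
$(\tr g)^2/\det g=64/13$ is not an integer, and so no positive power of $g$ lies
in $\Gamma$.

\section{The ramification curve}\label{sec:structure}

We now prove Theorem~\ref{thm:structure}. Let $\psi=(f_1,f_2)$ be any double
Kodaira fibration. The degree of $f_2$ on the fibers of $f_1$ is constant, and it
is positive because $\psi$ is surjective. These fibers are irreducible, so $\psi$
is finite. The curve $R$ is the set where $df_1\wedge df_2=0$. It meets each
fiber of $f_1$ in the critical points of the restriction of $f_2$, so it contains
no such fiber. By symmetry it contains no fiber of $f_2$. If $R$ were empty, then
$\psi$ would be \'etale and $f_1$ would be a holomorphic fiber bundle. So $R$ is
non-empty.

We first show that each branch of $R$ maps into the graph of an isometry. Let $Z$
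be the normalization of a component of $R$, and let $\phi_i\colon Z\to B_i$ be
the induced maps, which are non-constant. In local coordinates on the bases, the
covectors $df_1$ and $df_2$ vanish nowhere on $S$ and are proportional along $R$.
Hence
\begin{equation}\label{eq:proportional}
df_2=u\,df_1\quad\text{at the points of }R,
\end{equation}
where $u$ is a holomorphic function without zeros. It follows that $d\phi_1$ and
$d\phi_2$ vanish to the same order at every point of $Z$.

Write the pullback by $\phi_i$ of the metric of curvature $-1$ on $B_i$ as
$\lambda_i^2|dz|^2$. By what we have just seen, $w=\log(\lambda_2/\lambda_1)$ is
a smooth function on all of $Z$. The curvature equations
$\nabla^2\log\lambda_i=\lambda_i^2$ give
\[
\nabla^2w=(e^{2w}-1)\lambda_1^2
\]
away from the zeros of $\lambda_1$, and hence everywhere. Multiplying by $w$ and
integrating over $Z$, we obtain
\[
-\int_Z|\nabla w|^2=\int_Zw\,(e^{2w}-1)\lambda_1^2 .
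\]
The left side is at most zero, and the integrand on the right is non-negative.
Therefore $w=0$. So $\phi_2\circ\phi_1^{-1}$ is a holomorphic local isometry
wherever it is defined, and it is given locally by an element of $\PSL_2(\RR)$.

Next we show that $R$ is smooth. Fix $s\in R$, and let $x$ and $y$ be local lifts
of $f_1$ and $f_2$ to $\HH$ near $s$. By the identity theorem, each branch of $R$
at $s$ satisfies an equation $y=g(x)$ with $g\in\PSL_2(\RR)$. Comparing with
\eqref{eq:proportional}, we get $g'(x)=u$ along the branch. Thus
\[
g(x(s))=y(s)\quad\text{and}\quad g'(x(s))=u(s).
\]
An element of $\PSL_2(\RR)$ is determined by its value and its derivative at one
point of $\HH$. So $g$ is the same for all the branches at $s$, and the function
$P=y-g(x)$ vanishes on $R$ near $s$.

Complete $x$ to a system of coordinates $(x,t)$ with $t(s)=0$. Then $R$ is the
zero set of $\partial P/\partial t$. Let $r$ be the order of vanishing of
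$P(x(s),t)$ at $t=0$, which is finite because $\psi$ is finite. For fixed $x$
close to $x(s)$, the function $P$ has $r$ zeros near $t=0$, and
$\partial P/\partial t$ has $r-1$, counted with multiplicity. If $P$ has $k$
distinct zeros there, then they account for exactly $r-k$ of the zeros of
$\partial P/\partial t$. But every zero of $\partial P/\partial t$ is a zero of
$P$, so $k=1$. By the Weierstrass preparation theorem, $P$ is a unit times
$(t-a(x))^r$ for some holomorphic function $a$. After changing the coordinate
$t$, the map $\psi$ takes the form
\[
(x,t)\longmapsto\bigl(x,\ g(x)+t^r\bigr).
\]
Hence $R=\{t=0\}$ is smooth, and it is \'etale over both $B_1$ and $B_2$.

Finally, let $\widetilde R$ be a component of the preimage of $R$ in
$\widetilde S$. It is an unramified cover of each factor of $\HH\times\HH$, and
the element $g$ above is locally constant along it. So $\widetilde\psi$ maps
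$\widetilde R$ isomorphically onto the graph of a single $g\in\PSL_2(\RR)$. The
stabilizer of $\widetilde R$ in $\pi_1(S)$ acts on $\widetilde R$ with compact
quotient. Its images in $\Gamma_1$ and $\Gamma_2$ therefore have finite index,
and $g$ conjugates the first image to the second. Thus $g\Gamma_1g^{-1}$ is
commensurable with $\Gamma_2$, which completes the proof of
Theorem~\ref{thm:structure}.

\begin{thebibliography}{99}

\bibitem{Atiyah}
\textbf{M\,F Atiyah}, \emph{The signature of fibre-bundles}, in: Global Analysis
(Papers in Honor of K.~Kodaira), Univ. Tokyo Press (1969) 73--84

\bibitem{BD}
\textbf{J Bryan, R Donagi}, \emph{Surface bundles over surfaces of small genus},
Geom. Topol. 6 (2002) 59--67

\bibitem{Catanese}
\textbf{F Catanese}, \emph{Kodaira fibrations and beyond: methods for moduli
theory}, Jpn. J. Math. 12 (2017) 91--174

\bibitem{CR}
\textbf{F Catanese, S Rollenske}, \emph{Double Kodaira fibrations}, J. Reine
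Angew. Math. 628 (2009) 205--233

\bibitem{CP}
\textbf{A Causin, F Polizzi}, \emph{Surface braid groups, finite Heisenberg
covers and double Kodaira fibrations}, \texttt{arXiv:1905.03170}

\bibitem{FR}
\textbf{B Fine, G Rosenberger}, \emph{Conjugacy separability of Fuchsian groups
and related questions}, Contemp. Math. 109 (1990) 11--18

\bibitem{Heins}
\textbf{M Heins}, \emph{On a class of conformal metrics}, Nagoya Math. J. 21
(1962) 1--60

\bibitem{Hirzebruch}
\textbf{F Hirzebruch}, \emph{The signature of ramified coverings}, in: Global
Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press (1969) 253--265

\bibitem{Kodaira}
\textbf{K Kodaira}, \emph{A certain type of irregular algebraic surfaces}, J.
Analyse Math. 19 (1967) 207--215

\bibitem{LLR}
\textbf{J\,A Lee, M L\"onne, S Rollenske}, \emph{Double Kodaira fibrations with
small signature}, \texttt{arXiv:1711.01792}

\bibitem{MR}
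\textbf{C Maclachlan, A\,W Reid}, \emph{The arithmetic of hyperbolic
3--manifolds}, Graduate Texts in Math. 219, Springer (2003)

\bibitem{Margulis}
\textbf{G\,A Margulis}, \emph{Discrete subgroups of semisimple Lie groups},
Ergebnisse der Math. (3) 17, Springer (1991)

\bibitem{Mochizuki}
\textbf{S Mochizuki}, \emph{Correspondences on hyperbolic curves}, J. Pure Appl.
Algebra 131 (1998) 227--244

\end{thebibliography}

\end{document}
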